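\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Confinement of particle trajectories]
{Confinement of every particle trajectory for nonnegative planar Euler vorticity}
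\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q31; Secondary 76B47, 35B40.}
\keywords{Two-dimensional Euler equations; vorticity confinement; particle trajectories.}

\begin{abstract}
We prove that, in a planar Euler flow with bounded nonnegative vorticity and finite moment of inertia $J$, the squared distance of every fluid particle from the center of vorticity changes by at most $C\sqrt{J|t-s|}$ between times $s$ and $t$. The constant is absolute, and the support may be unbounded. Cao, Fan, and Wang obtained such an estimate for the support radius of compactly supported vorticity. We also prove the corresponding bound for all vorticity tails of every nonnegative measure-valued solution of the symmetrized equation. The particle estimate lowers the confinement exponent from $1/4$ to $1/6$, up to a logarithm, for almost every particle that carries vorticity.
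\end{abstract}

\maketitle

\section{Introduction}

Planar vorticity of one sign spreads slowly. The known confinement theorems express this by bounding the radius of the smallest centered disk that contains the support. They say nothing about motion inside this disk, and they become empty as soon as the vorticity has a tail extending to infinity. Our aim is to show that the best known bound for the support radius holds for each fluid particle separately, with no assumption on the support.

\subsection{The problem and earlier results}

We study the Euler equations
\begin{equation}\label{eq:euler}
 \partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K*\omega,\qquad
 K(x)=\frac{x^\perp}{2\pi|x|^2},
\end{equation}
in $\R^2$, with $x^\perp=(-x_2,x_1)$. The vorticity at time $t$ is regarded as a measure $\omega_t$. Our standing assumption is
\begin{equation}\label{eq:data}
 \omega_0\geq0,\qquad 0<\int(1+|x|^2)\dd\omega_0<\infty .
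\end{equation}
The circulation, the center of vorticity, and the moment of inertia are
\[
 \Gamma=\omega_0(\R^2),\qquad c=\frac1\Gamma\int x\dd\omega_0,\qquad
 J=\int|x-c|^2\dd\omega_0 .
\]
If $\omega_0$ has a bounded density, there is a unique Yudovich solution \cite{Yudovich,MB}. It is transported by the flow $X(t,a)$ of $u$, where $X(0,a)=a$.

For general data we use the symmetrized formulation of Delort and Schochet \cite{Delort,Schochet}. By a \emph{weak solution} we mean a narrowly continuous curve of finite nonnegative measures such that
\begin{equation}\label{eq:weak}
 \int\varphi\dd\omega_t-\int\varphi\dd\omega_0
 =\frac12\int_0^t\!\iint(\nabla\varphi(x)-\nabla\varphi(y))\cdot K(x-y)
 \dd\omega_s(x)\dd\omega_s(y)\dd s
\end{equation}
for all $\varphi\in C_c^\infty(\R^2)$, the integrand being zero on the diagonal. This class contains the nonnegative $L^1$ solutions considered in \cite{BBC,CFW}, as well as nonnegative vortex sheets and point vortices.

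For compactly supported data, let $R(t)$ be the largest distance from $c$ to a point of the support of $\omega_t$. The bound $R(t)=O(t^{1/3})$ is due to Marchioro \cite{Marchioro} for bounded vorticity, and to Lopes Filho and Nussenzveig Lopes \cite{LL} in $L^p$, $p>2$. It was lowered to $O((t\log t)^{1/4})$ by Iftimie, Sideris, and Gamblin \cite{ISG}. Serfati replaced the logarithm by an iterated one; see \cite[Remark~2]{Iftimie}. Bounds on the mass outside large disks for $p\leq2$ are given in \cite{HLL}.

The closest earlier result is that of Cao, Fan, and Wang \cite[Theorem~1.1 and Corollary~1.3]{CFW}. For nonnegative weak solutions in $C_{\mathrm w}([0,\infty);L^1)$ with compactly supported data, they proved
\begin{equation}\label{eq:CFW}
 |R(t)^2-R(s)^2|\leq\frac{16}{\sqrt{27\pi}}\sqrt{J|t-s|}.
\end{equation}
In the opposite direction, Fan, Guo, and Luo \cite{FGL} constructed patches that start in the unit disk and reach any prescribed diameter. For trajectories of point vortices, Donati and Godard-Cadillac \cite{DGC} proved H\"older bounds with constants depending on the number of vortices and on their intensities.

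\subsection{Main results}

The first theorem extends \eqref{eq:CFW} from the outer edge of the support to all particles.

\begin{theorem}\label{thm:particles}
There is an absolute constant $C$ with the following property. Let $\omega_0\in L^\infty(\R^2)$ satisfy \eqref{eq:data}, and let $X$ be the flow of the Yudovich solution. Then
\begin{equation}\label{eq:particles}
 \bigl||X(t,a)-c|^2-|X(s,a)-c|^2\bigr|\leq C\sqrt{J|t-s|}
\end{equation}
for every $a\in\R^2$ and all $s,t\geq0$.
\end{theorem}

The right-hand side involves neither $\|\omega_0\|_{L^\infty}$ nor $\Gamma$. The Eulerian counterpart of \eqref{eq:particles} needs no regularity at all.

\begin{theorem}\label{thm:tails}
There is an absolute constant $C$ such that every weak solution with data \eqref{eq:data} satisfies
\begin{equation}\label{eq:tails}
 \omega_t\bigl\{|x-c|^2>r^2+C\sqrt{J|t-s|}\bigr\}
 \leq\omega_s\bigl\{|x-c|>r\bigr\},\qquad r,s,t\geq0 .
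\end{equation}
\end{theorem}

\begin{remark}
The choice $r=R(s)$ in \eqref{eq:tails} gives \eqref{eq:CFW}, for measures as well as for integrable vorticity, apart from the value of the constant. We do not compute $C$ and do not improve the number $16/\sqrt{27\pi}$. Since \eqref{eq:tails} loses nothing in the mass, it also propagates any initial decay profile, whether algebraic, Gaussian, or faster.
\end{remark}

Control of the increments of individual trajectories yields a smaller exponent outside a set of particles with zero circulation.

\begin{corollary}\label{cor:sixth}
In the setting of Theorem~\ref{thm:particles}, for $\omega_0$-almost every $a$ and every $\gamma>1/6$,
\begin{equation}\label{eq:sixth}
 |X(t,a)|=O\bigl(t^{1/6}(\log t)^\gamma\bigr),\qquad t\to\infty .
\end{equation}
Moreover, with an absolute constant $C$,
\begin{equation}\label{eq:maximal}
 \int\max_{0\leq s\leq t}|X(s,a)-c|^6\dd\omega_0(a)
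 \leq64\int|a-c|^6\dd\omega_0(a)+CJ^2t .
\end{equation}
\end{corollary}

Table~\ref{tab:bounds} places these statements next to the earlier ones.

\begin{table}[htbp]
\centering
\caption{Confinement of nonnegative vorticity in the plane.}
\label{tab:bounds}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Data & Quantity controlled & Growth\\
\midrule
\cite{Marchioro,LL} & $L^p$, $p>2$, compact support & support radius & $t^{1/3}$\\
\cite{ISG} & $L^p$, $p>2$, compact support & support radius & $(t\log t)^{1/4}$\\
\cite{CFW} & $L^1$, compact support & support radius & $t^{1/4}$\\
Theorem~\ref{thm:tails} & measures, $J<\infty$ & every tail & $t^{1/4}$\\
Theorem~\ref{thm:particles} & $L^\infty$, $J<\infty$ & every particle & $t^{1/4}$\\
Corollary~\ref{cor:sixth} & $L^\infty$, $J<\infty$ & $\omega_0$-a.e.\ particle & $t^{1/6}(\log t)^\gamma$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main steps of the proof}

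The moment methods of \cite{ISG,CFW} detect the outermost vorticity. A particle in the interior may have concentrated vorticity on all sides, and its radial velocity cannot be bounded in terms of $J$.

Scale so that the particle starts at distance one from $c=0$ and $\Gamma=2\pi$. Near the unit circle the vorticity has mass $O(J)$, and it is sheared by the rotation $x^\perp/|x|^2$. Given a long time $T$ with $JT$ small, put $h=\sqrt{J/T}$. We construct a barrier that the particle cannot outrun. It advances with speed at least of order $h$, and it jumps over every layer where the mass per unit radius is not small compared with $h$. Its total displacement is $O(hT+J/h)=O(\sqrt{JT})$. There are three steps.

First, we show that near an unbounded connected set with little vorticity around it, particles follow the mollified velocity for a time of order one. Melnikov's curvature identity \cite{Melnikov} bounds the squared speed of a particle by the rate at which vorticity winds around it. For a particle that deviates most from the mollified flow, all winding numbers are bounded for a topological reason. Winding numbers of pairs of trajectories are a classical tool in surface dynamics; see \cite{GG}.

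Second, the mollified radial velocity can still be of order $h\log(1/h)$. We remove this logarithm by one step of the method of averaging along the shear. This replaces $|x|^2/2$ by a corrected function $q(t,x)$.

Third, we select a level of $q$ by a one-dimensional minimization, in the manner of the rising sun lemma. Minimality makes the vorticity sparse near this level. Antisymmetry of the interaction then forces the level to move outward.

Theorem~\ref{thm:tails} has a separate and shorter proof. It regularizes the radial distribution of vorticity by free convolution with a semicircle law, in the parametrization of Biane \cite{Biane}. The facts we need about this regularization are proved directly.

Section~\ref{sec:local} contains the first step and Section~\ref{sec:corrector} the second. Theorem~\ref{thm:particles} and Corollary~\ref{cor:sixth} are proved in Section~\ref{sec:particles}, and Theorem~\ref{thm:tails} in Section~\ref{sec:tails}. Constants denoted by $C$ or implied by $\lesssim$, $\approx$, and $O(\cdot)$ in the proofs are absolute. We write $[x,y]=x_1y_2-x_2y_1$ and $B_r=B_r(0)$.

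\section{Local estimates for particle trajectories}\label{sec:local}

\subsection{Conservation laws and winding}

The first lemma is standard; compare \cite[Lemma~2.1]{CFW} and \cite{ISG}.

\begin{lemma}\label{lem:conservation}
A weak solution with data \eqref{eq:data} satisfies \eqref{eq:weak} for every smooth $\varphi$ with bounded Hessian, and it conserves $\Gamma$, $c$, and $J$. If $c=0$ and $r\in\{1/8,1/4\}$, then
\begin{equation}\label{eq:core}
 \int_{B_r}K(x-y)\dd\omega_t(y)=\Gamma K(x)+O(J),\qquad |x|\geq2r .
\end{equation}
\end{lemma}

\begin{proof}
Cutting off $\varphi$ at radius $n$ gives test functions whose Hessians are bounded uniformly in $n$. For $\varphi=|x|^2$, Fatou's lemma shows that the second moment remains finite. Dominated convergence then extends \eqref{eq:weak}. Its integrand vanishes for $\varphi=1,x_1,x_2,|x|^2$. For \eqref{eq:core}, expand $K(x-y)$ to first order in $y$. The remainder contributes $O(J)$, while $\omega_t(B_r)=\Gamma+O(J)$ and $\int_{B_r}y\dd\omega_t=-\int_{|y|\geq r}y\dd\omega_t=O(J)$.
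\end{proof}

We shall often use that, for an odd kernel $k$ and a vector field $\Xi$,
\begin{equation}\label{eq:sym}
 \int\Xi\cdot(k*\varpi)\dd\varpi
 =\frac12\iint(\Xi(y)-\Xi(z))\cdot k(y-z)\dd\varpi(y)\dd\varpi(z).
\end{equation}

\begin{lemma}\label{lem:melnikov}
Let $\varpi\geq0$ be bounded and compactly supported, and let $V=K*\varpi$. Then, for every $x$,
\[
 \int K(y-x)\cdot(V(y)-V(x))\dd\varpi(y)\geq\frac12|V(x)|^2 .
\]
\end{lemma}

\begin{proof}
Take $x=0$, so that $V(0)=-\int K\dd\varpi$. By \eqref{eq:sym}, the left-hand side equals
\[
 |V(0)|^2+\frac12\iint(K(y)-K(z))\cdot K(y-z)\dd\varpi(y)\dd\varpi(z).
\]
Clearing denominators gives Melnikov's identity
\[
 K(y)\cdot K(z)+(K(y)-K(z))\cdot K(y-z)
 =\frac{[y,z]^2}{2\pi^2|y|^2|z|^2|y-z|^2}\geq0 .
\]
Hence the double integral is at least $-|V(0)|^2$.
\end{proof}

\begin{lemma}\label{lem:winding}
Let $(\Phi_t)_{0\leq t\leq T}$ be a continuous family of homeomorphisms of $\R^2$ with $\Phi_0=\mathrm{id}$, $\Phi_t(0)=0$, and $\sup_{t,z}|\Phi_t(z)-z|<\infty$. For $z\neq0$, let $A(z)$ be the increment over $[0,T]$ of a continuous argument of $\Phi_t(z)$. Suppose that a unit vector $n$ satisfies $\Phi_T(rn)\cdot n>0$ for all $r>0$. Then $A\leq5\pi/2$.
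\end{lemma}

\begin{proof}
The function $A$ is continuous and tends to zero at infinity. On the ray through $n$ it omits the values $\pm\pi/2$, so $|A|<\pi/2$ there. Measure polar angles $\vartheta$ from $n$. The lift of $\Phi_T$,
\[
 (r,\vartheta)\longmapsto\bigl(|\Phi_T(z)|,\vartheta+A(z)\bigr),
\]
is a homeomorphism of $(0,\infty)\times\R$. The preimage of $\{\vartheta\geq\pi/2\}$ is connected, misses $\{\vartheta=0\}$, and contains $(1,\vartheta)$ for large $\vartheta$. It therefore lies in $\{\vartheta>0\}$. Thus $\vartheta+A(z)<\pi/2$ whenever $-2\pi<\vartheta\leq0$.
\end{proof}

\subsection{Comparison with the mollified flow}

From here to the end of Subsection~\ref{subsec:barrier}, $\omega$ is a smooth, compactly supported, nonnegative solution. Fix a radial function $0\leq\phi\in C_c^\infty(B_1)$ of integral one. Set $\phi_\ell=\ell^{-2}\phi(\cdot/\ell)$ and $u^\ell=u*\phi_\ell$. Since $K*\phi_\ell=K$ outside $B_\ell$,
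\begin{equation}\label{eq:mollified}
 |\nabla u^\ell(t,x)|+|\partial_\ell u^\ell(t,x)|+\ell|\nabla^2u^\ell(t,x)|
 \lesssim\int\frac{\mathrm d\omega_t(y)}{(\ell+|x-y|)^2}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\theta=10^{-3}$. There is an absolute constant $\eps_0>0$ with the following property. Let $\cK\subset\R^2$ be closed, connected, and unbounded, let $h>0$, and put $\rho=h+\dist(\cdot,\cK)$. Let $\bar X(\cdot,b)$ be the trajectory of $u^{\rho(b)}$ starting at $b$. If
\[
 \tau\int\rho^{-2}\dd\omega_0\leq\eps_0,
\]
then, for $0\leq t\leq\tau$ and $b\in\R^2$,
\begin{equation}\label{eq:local}
 |X(t,b)-\bar X(t,b)|\leq\theta\rho(b),\qquad
 \Lip\bigl(\bar X(t,\cdot)-\mathrm{id}\bigr)\leq\theta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an extremal particle.}
Suppose that the maximal interval $[0,T]$ on which \eqref{eq:local} holds has $T<\tau$. Since $\rho$ is $1$-Lipschitz, on this interval
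\begin{equation}\label{eq:persist}
 \rho(b)\leq2\bigl(\rho(b')+|X(t,b)-\bar X(t,b')|\bigr),\qquad b,b'\in\R^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:strain}
 \int\frac{\mathrm d\omega_t(y)}{(\rho(b)+|\bar X(t,b)-y|)^2}\leq\frac{4\eps_0}\tau .
\end{equation}
By \eqref{eq:mollified} and Gr\"onwall's inequality, $\Lip(\bar X(t,\cdot)-\mathrm{id})\lesssim\eps_0$. The second inequality in \eqref{eq:local} is therefore strict at time $T$. Also $X-\bar X\to0$ as $|b|\to\infty$, uniformly on $[0,\tau]$. Hence the first inequality is an equality at time $T$ for some $b$.

After translating and rescaling space and time, this point is $0$, with $\rho(0)=1$ and $\tau=1$. Put $x=x(t)=X(t,0)$ and write $X(T,0)-\bar X(T,0)=-\theta n$, where $|n|=1$. From \eqref{eq:local} and $\rho(rn)\leq1+r$,
\[
 (X(T,rn)-x(T))\cdot n\geq(1-\theta)r-\theta(1+r)+\theta>0 .
\]
By Lemma~\ref{lem:winding}, for every $b\neq0$ the argument of $X(t,b)-x(t)$ increases by at most $5\pi/2$ between times $0$ and $T$.

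\emph{Step 2: moving coordinates.}
Let $U=u^1$ and $v=u-U$, and let $Y_t$ be the flow of $U$. Suppose that $\rho(b)\leq30$. By \eqref{eq:mollified} and \eqref{eq:strain}, we have $|U-u^{\rho(b)}|\lesssim\eps_0$ at $\bar X(t,b)$, and $|\nabla U|+|\nabla^2U|\lesssim\eps_0$ on $B_{10}(\bar X(t,b))$. Thus
\begin{equation}\label{eq:Y}
 |Y_t-\bar X(t,\cdot)|+|\nabla Y_t-I|+|\nabla^2Y_t|\lesssim\eps_0
 \quad\text{on }\{\rho\leq30\}.
\end{equation}
Let $\mathcal N_t$ be the $4$-neighborhood of $Y_t(\{\rho\leq4\})$. By \eqref{eq:persist} and \eqref{eq:Y}, $X(t,b)\in\mathcal N_t$ implies $\rho(b)\leq20$. Therefore
\begin{equation}\label{eq:small-mass}
 \omega_t(\mathcal N_t)\leq\omega_0\{\rho\leq20\}\leq400\eps_0 .
\end{equation}
Moreover, \eqref{eq:local} and \eqref{eq:Y} give
\begin{equation}\label{eq:still}
 |Y_t^{-1}(X(t,b))-b|\leq\tfrac1{10}\qquad\text{if }\rho(b)\leq20,\quad t\leq T.
\end{equation}
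In particular, $B_4(x)\subset\mathcal N_t$.

\emph{Step 3: an angle that varies only near $\cK$.}
The set $\{\rho\leq1\}$ contains $\cK$ and a segment from $0$ to $\cK$. The edges of the closed unit lattice squares meeting these two sets form an infinite, connected, locally finite graph. It contains an infinite simple path $\gamma$ starting at $0$, which we parametrize by arc length. Set
\[
 \beta(z)=\int_0^\infty\phi(z-\gamma(s))\,\gamma'(s)^\perp\dd s .
\]
Then $\|\beta\|_{C^1}\lesssim1$, the support of $\beta$ lies in $\{\rho\leq4\}$, and $\operatorname{curl}\beta=\phi$. Hence $\beta=K*\phi+\nabla g$ for a smooth $g$ with $g(0)=0$. For $|z|\geq1$, $\beta$ is the gradient of $g(z)+(2\pi)^{-1}\arg z$.

Fix $\eta\in C_c^\infty(B_2)$ equal to one on $B_1$, and write $z=Y_t^{-1}(y)$. For $y\neq x$ define, modulo $1$,
\[
 \Theta(t,y)=\frac{\arg(y-x)}{2\pi}+(1-\eta(z))G,\qquad
 G=g(z)+\frac{\arg z-\arg(y-x)}{2\pi}.
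\]
On $1\leq|z|\leq4$ we have $|y-x-z|\leq1/2$, and we take the difference of arguments in $(-\pi/2,\pi/2)$. For $|z|\geq2$ the formula means $\Theta=g(z)+(2\pi)^{-1}\arg z$. Since $(\partial_t+U\cdot\nabla)z=0$,
\begin{equation}\label{eq:Theta}
 (\partial_t+u\cdot\nabla)\Theta=\eta(z)K(y-x)\cdot(u(y)-u(x))+\Xi(y)\cdot v(y),
\end{equation}
where $\Xi=(1-\eta(z))(\nabla z)^{\mathsf T}\beta(z)-G\,\nabla[\eta(z)]$. The field $\Xi$ is supported in $Y_t(\{\rho\leq4\})$, and $\Lip\Xi\lesssim1$ by \eqref{eq:Y}.

Consider the increment of $\Theta(t,X(t,b))$ over $[0,T]$. If $\rho(b)>20$, it vanishes by \eqref{eq:Theta}. If $\rho(b)\leq20$ and $|b|\geq3$, it is the integral of $\beta$ along a segment of length at most $1/10$, by \eqref{eq:still}. If $0<|b|<3$, it is bounded above by Step~1, because $(1-\eta)G$ is single-valued and bounded for $|z|\leq4$. Integrating in $b$, we obtain
\begin{equation}\label{eq:upper}
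 \int_0^T\!\!\int(\partial_t+u\cdot\nabla)\Theta\dd\omega_t\dd t\leq C\eps_0 .
\end{equation}

\emph{Step 4: a lower bound for the same integral.}
We have $v=(K-K*\phi)*\omega_t$, and this kernel is odd and supported in $B_1$. By \eqref{eq:sym} and \eqref{eq:small-mass}, $\int\Xi\cdot v\dd\omega_t=O(\eps_0^2)$.

Let $\varpi=\omega_t\one_{B_4(x)}$ and $V=K*\varpi$. On $B_3(x)$, which contains the support of $\eta(z)$, we have $v=V-V*\phi$. Hence $|v-V|+|\nabla(u-V)|\lesssim\eps_0$ there. Replacing $u$ by $V$ in the first term on the right of \eqref{eq:Theta} thus changes its integral by $O(\eps_0^2)$. The field $(1-\eta(z))K(y-x)$ is bounded and Lipschitz, so \eqref{eq:sym} gives
\[
 \int(1-\eta(z))K(y-x)\cdot(V(y)-V(x))\dd\varpi(y)=O\bigl(\eps_0^2+\eps_0|V(x)|\bigr).
\]
Lemma~\ref{lem:melnikov} now yields
\[
 \int(\partial_t+u\cdot\nabla)\Theta\dd\omega_t\geq\tfrac14|v(t,x(t))|^2-C\eps_0^2 .
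\]
By \eqref{eq:upper}, $\int_0^T|v(t,x(t))|^2\dd t\lesssim\eps_0$. Since $\bar X(t,0)=Y_t(0)$, it follows that
\[
 \theta=|x(T)-Y_T(0)|\leq\int_0^T|v(t,x(t))|\dd t+C\eps_0\theta\lesssim\sqrt{\eps_0}.
\]
This is false for small $\eps_0$.
\end{proof}

\section{Estimates for a corrected radius}\label{sec:corrector}

Assume now that $c=0$ and $\Gamma=2\pi$. Let $\cA_k=\{1/k\leq|x|\leq k\}$, and let $\sigma=\sigma_t$ be the restriction of $\omega_t$ to $\cA_8$. Then $\sigma(\R^2)\leq64J$, and \eqref{eq:core} gives
\begin{equation}\label{eq:split}
 u(x)=\frac{x^\perp}{|x|^2}+v(x),\qquad v=K*\sigma+O(J)\quad\text{on }\cA_4 .
\end{equation}
Let $0<h\leq1/100$. Since $x^\perp/|x|^2$ is harmonic,
\begin{equation}\label{eq:radial}
 x\cdot u^h(x)=x\cdot(K*\phi_h*\sigma)(x)+O(J)=O(J/h)\quad\text{on }\cA_2 .
\end{equation}
In the rest of this section and in Subsection~\ref{subsec:barrier} we assume that
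\begin{equation}\label{eq:lambda}
 J\leq\lambda:=\eps h .
\end{equation}
Here $\eps\in(0,1)$ is a small absolute constant. The implied constants there do not depend on $\eps$.

\subsection{The correction kernel}

The shear is reflected in the function
\[
 d=d(x,y)=h+\bigl||x|-|y|\bigr|+\sqrt{h|x-y|}.
\]
It satisfies the triangle inequality, and
\begin{equation}\label{eq:d}
 d\leq2(h+|x-y|),\qquad|x-y|\leq d^2/h .
\end{equation}
Also $d(x,y')\approx d(x,y)$ if $|y-y'|\leq d(x,y)/16$. We write $L=\log(2d/h)$.

Fix a smooth radial cutoff $\varsigma$ supported in $\cA_4$ and equal to one on $\cA_2$. With $\delta=|x|^{-2}-|y|^{-2}$ and $P=h^2+|x-y|^2$, define
\[
 H(x,y)=\frac{\varsigma(x)\varsigma(y)}{4\pi\delta}\log\Bigl(1+\frac{\delta^4}{h^2P}\Bigr),
 \qquad
 \cL=\frac{x^\perp}{|x|^2}\cdot\nabla_x+\frac{y^\perp}{|y|^2}\cdot\nabla_y,
\]
and let $Q(x,y)=x\cdot K(x-y)-\cL H(x,y)$. Both $H$ and $Q$ are antisymmetric.

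\begin{lemma}\label{lem:kernel}
The kernel $H$ is smooth, and
\begin{equation}\label{eq:H}
 |\nabla^kH|\lesssim\frac L{d^{1+k}}\quad(k=0,1,2),\qquad
 |(\nabla_x+\nabla_y)H|\lesssim\frac{(h+|x-y|)L}{d^2}.
\end{equation}
For $x\in\cA_{3/2}$ and $y\in\cA_8$,
\begin{equation}\label{eq:Q}
 |\cL H|\lesssim\frac1h,\qquad
 |Q|\lesssim\frac{\one_{|x-y|\leq h}}{|x-y|}+\frac h{d^2}+1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=(h^2P)^{1/4}$, so that $d\approx s+|\delta|\lesssim1$ on $\cA_8\times\cA_8$. Apart from the cutoffs, $H$ equals $H_0=s^{-1}\psi(\delta/s)$, where $\psi(p)=(4\pi p)^{-1}\log(1+p^4)$. The function $\psi$ is smooth, and $|\psi^{(j)}(p)|\lesssim(1+|p|)^{-1-j}\log(2+|p|)$ for $j\leq2$. Hence
\[
 |\partial_\delta^j(s\partial_s)^kH_0|\lesssim Ld^{-1-j},\qquad j+k\leq2 .
\]
The derivatives of $\delta$ are bounded, and $|\nabla^k\log s|\lesssim d^{-k}$ for $k=1,2$. Moreover, $(\nabla_x+\nabla_y)s=0$ and $|(\nabla_x+\nabla_y)\delta|\lesssim|x-y|$. The chain rule and \eqref{eq:d} give \eqref{eq:H}.

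The operator $\cL$ annihilates $\delta$ and the cutoffs, and $\cL P=-2\delta[x,y]$. Therefore
\[
 \cL H=\varsigma(x)\varsigma(y)\frac{[x,y]}{2\pi}\Bigl(\frac1P-\frac{h^2}{s^4+\delta^4}\Bigr),
 \qquad x\cdot K(x-y)=\frac{[x,y]}{2\pi|x-y|^2}.
\]
Since $|[x,y]|\lesssim|x-y|$, the bound on $\cL H$ follows. If $y\notin\cA_2$, both expressions are $O(1)$. If $y\in\cA_2$, then
\[
 |Q|\lesssim\frac{h^2}{|x-y|P}+\frac{h^2|x-y|}{d^4},
\]
and \eqref{eq:d} completes the proof.
\end{proof}

The corrected radial coordinate is
\[
 q(t,x)=\frac{|x|^2}2-\chi(t,x),\qquad\chi(t,x)=\int H(x,y)\dd\omega_t(y).
\]
By \eqref{eq:H}, $|\chi|\lesssim J/h\leq\eps$. For small $\eps$ we thus have
\begin{equation}\label{eq:chi}
 |\chi|\leq\min\{J/\lambda,1/100\},\qquad
 \{1/4-h\leq q\leq1+h\}\subset\cA_{3/2}.
\end{equation}

\subsection{Sparse levels and sparse points}

The time is fixed in the remainder of this section. We call a level $\xi\in[1/4,1]$ \emph{sparse} if
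\[
 \sigma\{|q-\xi|\leq r\}\leq2000\lambda r\qquad\text{for all }r\geq h .
\]
We call a point $x$ \emph{sparse} if $\sigma\{d(x,\cdot)\leq r\}\lesssim\lambda r$ for all $r\geq h$. For a sparse point, dyadic summation in \eqref{eq:H} gives
\begin{equation}\label{eq:gradient}
 |\nabla\chi(x')|\leq\int|\nabla H(x',y)|\dd\sigma(y)\lesssim\eps,\qquad|x'-x|\leq h .
\end{equation}

To treat the two notions together, call a continuous function $e:\cA_8\to[h,\infty)$ a \emph{scale function} if, for $x,y\in\cA_8$,
\begin{equation}\label{eq:scale}
 e(y)\lesssim e(x)+d(x,y),\qquad
 \sigma\{d(x,\cdot)\leq r\}\lesssim\lambda r\quad\text{for }r\geq e(x).
\end{equation}
If $x_0$ is sparse, then $d(x_0,\cdot)$ is a scale function by the triangle inequality. For any scale function, \eqref{eq:d} and dyadic summation give
\begin{equation}\label{eq:dyadic}
 \sigma(B_r(x))\lesssim\lambda r\quad(r\gtrsim e(x)),\qquad
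 \int_{d(x,y)\gtrsim e(x)}\frac{h^{1/2}}{d(x,y)^{3/2}}\dd\sigma(y)\lesssim\lambda .
\end{equation}

\begin{lemma}\label{lem:scale}
Let $S$ consist of one or two sparse levels. Then $e=h+\dist(q,S)$ is a scale function, and
\begin{equation}\label{eq:oscillation}
 |\chi(x)-\chi(y)|\lesssim\eps\bigl(e(x)+d(x,y)\bigr),\qquad x,y\in\cA_8 .
\end{equation}
If the interval between $q(x)$ and $q(y)$ comes within distance $h$ of $S$, then
\begin{equation}\label{eq:separated}
 e(x)+e(y)\leq C_1d(x,y),
\end{equation}
where $C_1\geq2$ is absolute.
\end{lemma}

\begin{proof}
Fix $x$, and let $\Lambda=\sup_{r\geq e(x)}r^{-1}\sigma\{d(x,\cdot)\leq r\}$, which is finite. Let $r\geq e(x)$ and $d(x,y)\leq r$. The points $z$ with $d(x,z)\leq2r$ contribute $O(\Lambda r/h)$ to $\chi(x)-\chi(y)$. For the other points, write $d=d(x,z)\approx d(y,z)$. By \eqref{eq:H} and \eqref{eq:d},
\[
 |H(x,z)-H(y,z)|\lesssim\frac Ld\min\Bigl\{1,\frac{|x-y|}d\Bigr\}
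 \leq\frac{L|x-y|^{1/2}}{d^{3/2}}\leq\frac{Lr}{h^{1/2}d^{3/2}}.
\]
Summing over dyadic values of $d$, we find $|\chi(x)-\chi(y)|\lesssim\Lambda r/h$. Hence $e(y)\lesssim r(1+\Lambda/h)$ whenever $d(x,y)\leq r$. Since the levels in $S$ are sparse, this implies
\[
 \Lambda\leq C\lambda(1+\Lambda/h)=C\lambda+C\eps\Lambda .
\]
Thus $\Lambda\lesssim\lambda$, which gives \eqref{eq:scale} and \eqref{eq:oscillation}. In the situation of the last assertion,
\[
 e(x)+e(y)\leq4h+|q(x)-q(y)|\leq Cd(x,y)+C\eps e(x),
\]
and the last term can be absorbed.
\end{proof}

\subsection{The transport estimates}

Fix a scale function $e$. Call a pair $(x,y)$ \emph{separated} if \eqref{eq:separated} holds. Put $\kappa=1/(16C_1)$, and write $y\sim z$ if $|y-z|\leq\kappa\min\{e(y),e(z)\}$. By \eqref{eq:d}, a separated pair with $y\sim z$ has $|y-z|\leq h$. Any separated pair with $|y-z|\leq h$ has $e(y)+e(z)\lesssim h$, so both of its points are sparse.

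Decompose the field $v$ of \eqref{eq:split} as $v=\tilde v+\bar v$, where
\[
 \tilde v(y)=\int_{z\sim y}K(y-z)\dd\sigma(z),
\]
and define the antisymmetric kernel $E(x,y)=\nabla_xH\cdot\bar v(x)+\nabla_yH\cdot\bar v(y)$. With $D_t=\partial_t+u\cdot\nabla$, the transport of vorticity gives, for $x\in\cA_{3/2}$,
\begin{equation}\label{eq:Dq}
 D_tq(x)=\int(Q-E)\dd\sigma(y)
 -\int\bigl(\nabla_xH\cdot\tilde v(x)+\nabla_yH\cdot\tilde v(y)\bigr)\dd\sigma(y)+O(J).
\end{equation}

\begin{lemma}\label{lem:errors}
For every separated pair $(x,y)$,
\[
 |E(x,y)|+\int_{z\sim y}\frac{|\nabla_yH(x,y)-\nabla_yH(x,z)|}{|y-z|}\dd\sigma(z)
 \lesssim\frac{h^{1/2}}{d(x,y)^{3/2}}.
\]
\end{lemma}

\begin{proof}
If $z\sim y$, then $|y-z|\leq d/16$. By \eqref{eq:H} and \eqref{eq:dyadic}, the integral is at most $CLd^{-3}\lambda e(y)\lesssim\lambda L/d^2$.

To estimate $E$, we may assume that $x,y\in\cA_4$. If $z\not\sim x$, then \eqref{eq:scale} and \eqref{eq:d} imply $|x-z|\gtrsim e(x)$. Each dyadic annulus around $x$ therefore contributes $O(\lambda)$ to $\bar v(x)$, and $|\bar v|\lesssim\lambda\log(1/h)$ on $\cA_4$. Let $r=h+|x-y|$, so that $r\gtrsim e(x)+e(y)$. For a large constant $C$, the points with $|z-x|\geq Cr$ satisfy $z\not\sim x$ and $z\not\sim y$. Their contribution to $\bar v(x)-\bar v(y)$ is $O(\lambda)$, since $|K(x-z)-K(y-z)|\lesssim r|x-z|^{-2}$. The other points lie in $O(\log(2r/h))$ dyadic annuli. Hence
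\begin{equation}\label{eq:vbar}
 |\bar v(x)-\bar v(y)|+r|\bar v(y)|\lesssim\lambda\log(2r/h),
\end{equation}
where we used $r\log(1/h)\lesssim\log(2r/h)$ for $h\leq r\lesssim1$. As $\log(2r/h)\lesssim L$, the bounds \eqref{eq:H} give $|E|\lesssim\lambda L^2/d^2$. Finally, $\lambda L^2\lesssim(hd)^{1/2}$.
\end{proof}

Let $f$ be the convolution of $p\mapsto\max\{p,0\}$ with a fixed even nonnegative mollifier, scaled to have support in $[-h,h]$. Define
\[
 F(t,\xi)=\int f(q(t,x)-\xi)\dd\omega_t(x).
\]
This function is smooth, and it is convex in $\xi$.

\begin{proposition}\label{prop:transport}
\textup{(a)} At a sparse point $x\in\cA_{3/2}$, we have $|(\partial_t+u^h\cdot\nabla)q|\lesssim\lambda$.

\textup{(b)} If $\xi<\xi'$ are sparse levels, then
$|\partial_tF(t,\xi)-\partial_tF(t,\xi')|\lesssim\lambda^2(\xi'-\xi)$.
\end{proposition}

\begin{proof}
(a) Use the scale function $e=d(x,\cdot)$. Every pair $(x,y)$ is separated, and $y\sim x$ means $|y-x|\leq\kappa h$. By \eqref{eq:Dq}, at the point $x$,
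\[
 D_tq-\tilde v\cdot\nabla q
 =\int_{y\not\sim x}Q\dd\sigma-\int_{y\sim x}\cL H\dd\sigma-\int E\dd\sigma
 -\int\nabla_yH\cdot\tilde v(y)\dd\sigma+O(J).
\]
The first two integrals are $O(\lambda)$ by \eqref{eq:Q} and \eqref{eq:dyadic}. The relation $\sim$ is symmetric, so the fourth can be symmetrized as in \eqref{eq:sym}. Lemma~\ref{lem:errors} then shows that the third and fourth are $O(\lambda)$. To conclude, note that $|u-\tilde v-u^h|\lesssim\sigma(B_h(x))/h\lesssim\lambda$ at $x$, and that $|\nabla q(x)|\lesssim1$ by \eqref{eq:gradient}.

(b) Use the scale function of Lemma~\ref{lem:scale} with $S=\{\xi,\xi'\}$. We must estimate $\int w\,D_tq\dd\sigma$, where $w=f'(q-\xi)-f'(q-\xi')$. Let
\[
 W=\min\{1,(\xi'-\xi)/h\}\,\one_{\{\xi-h\leq q\leq\xi'+h\}}.
\]
Then $0\leq w\lesssim W$ and $\int W\dd\sigma\lesssim\lambda(\xi'-\xi)$. If $w(x)\neq w(y)$, the pair $(x,y)$ is separated by Lemma~\ref{lem:scale}. Using \eqref{eq:gradient} when $|x-y|\leq h$, we obtain
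\begin{equation}\label{eq:w}
 |w(x)-w(y)|\lesssim(W(x)+W(y))\min\{1,|x-y|/h\}\,\one_{\{(x,y)\text{ separated}\}}.
\end{equation}
By \eqref{eq:Dq} and antisymmetry,
\[
 \int w\,D_tq\dd\sigma
 =\iint(w(x)-w(y))\Bigl(\frac{Q-E}2-\nabla_yH\cdot\tilde v(y)\Bigr)\dd\sigma(x)\dd\sigma(y)
 +O\Bigl(J\int W\dd\sigma\Bigr).
\]
Insert the definition of $\tilde v(y)$ and symmetrize in $y\sim z$. The factor multiplying $K(y-z)/2$ is
\[
 (w(x)-w(y))\bigl(\nabla_yH(x,y)-\nabla_yH(x,z)\bigr)+(w(z)-w(y))\nabla_yH(x,z).
\]
Lemma~\ref{lem:errors} applies to the first term. The second vanishes unless $|y-z|\leq h$ and $z$ is sparse. In that case $\int|\nabla_yH(x,z)|\dd\sigma(x)\lesssim1$ by \eqref{eq:gradient}. Together with \eqref{eq:Q}, this bounds the double integral by a constant times
\[
 \iint|w(x)-w(y)|\Bigl(\frac{\one_{|x-y|\leq h}}{|x-y|}+\frac{h^{1/2}}{d^{3/2}}+1\Bigr)
 \dd\sigma(x)\dd\sigma(y).
\]
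By \eqref{eq:w} and \eqref{eq:dyadic}, the last expression is $O(\lambda\int W\dd\sigma)$.
\end{proof}

\section{Confinement of particle trajectories}\label{sec:particles}

\subsection{The moving barrier}\label{subsec:barrier}

We keep the assumptions of Section~\ref{sec:corrector}. A particle cannot leave a sparse level quickly.

\begin{lemma}\label{lem:step}
There are absolute constants $\tau\in(0,1]$ and $C_2>0$ such that, if $\xi=q(t_0,X(t_0,a))$ is a sparse level at time $t_0$, then
\[
 q(t,X(t,a))\leq\xi+C_2h,\qquad t_0\leq t\leq t_0+\tau .
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$. Let $\cC=\{q(0,\cdot)=\xi\}$. Its points are sparse by Lemma~\ref{lem:scale}, so the radial derivative of $q$ is positive on $\cC$ by \eqref{eq:gradient}. Each ray from the origin therefore meets $\cC$ exactly once, and $\cC$ is a closed curve around the origin. Since $|x|^2/2-\chi$ is constant on $\cC$, \eqref{eq:oscillation} implies
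\begin{equation}\label{eq:flat}
 \bigl||x|-|x'|\bigr|\lesssim h+\sqrt{h|x-x'|}
\end{equation}
for $x,x'\in\cC$.

Put $\rho_1=h+\dist(\cdot,\cC)$. By \eqref{eq:scale}, $|q-\xi|\lesssim\rho_1$ on $\cA_8$. Thus $\omega_0\{\rho_1\leq r\}\lesssim\lambda r$ for $h\leq r\leq1/2$, and $\int\rho_1^{-2}\dd\omega_0\lesssim\lambda/h+\Gamma\lesssim1$. For a unit vector $n$, let $\mathcal R_n=\{rn:r\geq1/2\}$. The average over $n$ of $(h+\dist(y,\mathcal R_n))^{-2}$ is $O(1/h)$ if $|y|\geq1/4$, and $O(1)$ otherwise. Hence some $n$ satisfies
\[
 \int(h+\dist(y,\mathcal R_n))^{-2}\dd\omega_0(y)\lesssim J/h+\Gamma\lesssim1 .
\]
Proposition~\ref{prop:local} therefore applies to $\cK=\cC\cup\mathcal R_n$, with an absolute $\tau\leq1$.

The curve $\cC_t=\bar X(t,\cC)$ moves with velocity $u^h$. By \eqref{eq:radial} and \eqref{eq:chi}, it stays in $\cA_{3/2}$, and so it still surrounds the origin. We claim that its points are sparse at time $t$.

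Since $\rho\leq\rho_1$, \eqref{eq:local} gives $\rho_1(b)\leq2(h+\dist(X(t,b),\cC_t))$. Using the total mass of $\sigma_t$ when $r\geq1/8$, we deduce that
\begin{equation}\label{eq:tube}
 \sigma_t\{\dist(\cdot,\cC_t)\leq r\}\lesssim\lambda r,\qquad r\geq h .
\end{equation}
The dyadic argument for \eqref{eq:vbar}, applied to $K*\phi_h*\sigma_t$ in \eqref{eq:radial}, now gives
\[
 |x\cdot u^h(x)-x'\cdot u^h(x')|\lesssim\lambda\log(2+|x-x'|/h)
 \lesssim h+\sqrt{h|x-x'|},\qquad x,x'\in\cC_t .
\]
The map $\bar X(t,\cdot)$ changes distances by a bounded factor. Integration in time therefore shows that \eqref{eq:flat} holds on $\cC_t$.

Let $x\in\cC_t$ and $y\in\cA_8$ with $d(x,y)\leq r$. Choose $x'\in\cC_t$ on the ray through $y$. Then $|x-x'|\leq2|x-y|+||x|-|x'||$, so \eqref{eq:flat} yields $||x|-|x'||\lesssim h+\sqrt{h|x-y|}\leq r$. It follows that $|y-x'|\lesssim r$, and \eqref{eq:tube} proves the claim.

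Proposition~\ref{prop:transport}(a) gives $|q(t,\bar X(t,a))-\xi|\lesssim\lambda$. Since $|X(t,a)-\bar X(t,a)|\leq h$, the lemma follows from \eqref{eq:gradient}.
\end{proof}

Next we find sparse levels that move outward at least as fast as such a particle.

\begin{lemma}\label{lem:barrier}
There is an absolute constant $M$ with the following property. Let $\alpha(t)=1/2+4J/\lambda+Mht$, and suppose that $\alpha(T)\leq3/4$. Then for each $t\in[0,T]$ there is a level $Z(t)$, sparse at time $t$, such that
\begin{equation}\label{eq:barrier}
 \frac12+\frac J\lambda\leq Z(t)\leq\alpha(t),\qquad
 Z(t')-Z(t)\geq\frac{C_2h}\tau(t'-t)\quad(t\leq t'\leq T).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(t)$ be any minimizer on $[1/4,1]$ of
\[
 g_t(\xi)=\tfrac12(\xi-\alpha(t))^2-\lambda^{-1}F(t,\xi).
\]
On this interval, $0\leq-\partial_\xi F\leq\omega_t\{|x|\geq2/3\}\leq3J$. Hence $\alpha-3J/\lambda\leq Z\leq\alpha$, which gives the first part of \eqref{eq:barrier}. In particular, $Z\in[1/2,3/4]$.

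For $h\leq r\leq1/24$, minimality implies
\[
 F(t,Z+6r)+F(t,Z-6r)-2F(t,Z)\leq36\lambda r^2 .
\]
The function $f(p+6r)+f(p-6r)-2f(p)$ is nonnegative, and it is at least $2r$ for $|p|\leq2r$. Therefore
\begin{equation}\label{eq:contact}
 \omega_t\{|q-Z(t)|\leq2r\}\leq18\lambda r,\qquad h\leq r\leq1/24 .
\end{equation}
For $r\geq1/24$ we have $\sigma(\R^2)\leq2000\lambda r$. Thus $Z(t)$ is sparse. Moreover, $q(t,X(t,b))$ is uniformly continuous on $[0,T]\times\operatorname{supp}\omega_0$. By \eqref{eq:contact}, there is $\Delta_0>0$, independent of $t$, such that all levels within $h/2$ of $Z(t)$ are sparse at all times in $[0,T]$ within $\Delta_0$ of $t$.

It suffices to prove the second part of \eqref{eq:barrier} when $0<\Delta:=t'-t\leq\Delta_0$ and $s:=C_2h\Delta/\tau\leq h/2$. Suppose that $\xi:=Z(t')-s$ is less than $\xi':=Z(t)$. Both levels are sparse throughout $[t,t']$. By minimality at the two times,
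\[
 0\leq\bigl[g_{t'}(\xi'+s)-g_{t'}(\xi+s)\bigr]-\bigl[g_t(\xi')-g_t(\xi)\bigr].
\]
Since $g_{t'}''\leq1$, the first bracket is at most $g_{t'}(\xi')-g_{t'}(\xi)+s(\xi'-\xi)$. Proposition~\ref{prop:transport}(b) then gives
\[
 0\leq(s-Mh\Delta+C\lambda\Delta)(\xi'-\xi).
\]
This is impossible if $M>C_2/\tau+C$.
\end{proof}

\subsection{Proofs of the particle estimates}

The constant $\eps$ is now fixed.

\begin{proof}[Proof of Theorem~\ref{thm:particles}]
Assume first that $\omega_0\in C_c^\infty$ and $c=0$. We show that, for an absolute $c_0>0$,
\begin{equation}\label{eq:unit}
 |a|=1,\quad JT\leq c_0\quad\Longrightarrow\quad|X(T,a)|\leq1+C\sqrt{JT}.
\end{equation}
Rescaling time and the amplitude of $\omega$ preserves $JT$, so we may assume that $\Gamma=2\pi$. Let $\tau_0=\eps_0/(16\pi)$.

If $0<T\leq\tau_0$, take $\cK=\{ra:r\geq1\}$ and $h=(8JT/\eps_0)^{1/2}$. Then $h\leq1/100$ for small $c_0$. Splitting the plane at $|x|=1/2$, we find
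\[
 T\int\rho^{-2}\dd\omega_0\leq4JT/h^2+8\pi T\leq\eps_0 .
\]
Proposition~\ref{prop:local} and \eqref{eq:radial} give $|X(T,a)|\leq1+CJT/h+h$, which proves \eqref{eq:unit} in this case.

If $T>\tau_0$, take $h=\sqrt{J/T}$. Then $hT=J/h=\sqrt{JT}$ and $h\leq\sqrt{JT}/\tau_0$. For small $c_0$ we have $h\leq1/100$, $J\leq\lambda$, and $\alpha(T)\leq3/4$. Let $p(t)=q(t,X(t,a))$. By \eqref{eq:chi} and \eqref{eq:barrier}, $p(0)\leq Z(0)$. Set
\[
 t_0=\sup\{t\in[0,T]:p(t)\leq Z(t)\}.
\]
Since $p$ is continuous and $Z$ is increasing, $p(t_0)\leq Z(t_0)$, with equality if $t_0<T$. In the latter case, Lemma~\ref{lem:step} gives $p\leq Z(t_0)+C_2h$ on $[t_0,t_0+\tau]$. If $t_0+\tau\leq T$, then \eqref{eq:barrier} would imply $p(t_0+\tau)\leq Z(t_0+\tau)$, contrary to the definition of $t_0$. In all cases, therefore, $p(T)\leq\alpha(T)+C_2h$. By \eqref{eq:chi},
\[
 \tfrac12|X(T,a)|^2\leq\tfrac12+5J/\lambda+MhT+C_2h\leq\tfrac12+C\sqrt{JT}.
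\]
This completes the proof of \eqref{eq:unit}.

Now let $a$ and $T>0$ be arbitrary, and put $r=\max\{|a|,(JT/c_0)^{1/4}\}$. If $|X(T,a)|>r$, the particle lies on the circle of radius $r$ at some earlier time. Starting from that time, apply \eqref{eq:unit} to the solution $\omega(t,rx)$, whose moment of inertia is $J/r^4$. We get $|X(T,a)|\leq r+C\sqrt{JT}/r$, and hence
\[
 |X(T,a)|^2\leq|a|^2+C\sqrt{JT}.
\]
Time reversal combined with a reflection of the plane preserves the equation and the sign of the vorticity. This symmetry and translation in time give \eqref{eq:particles}.

For general data, choose uniformly bounded functions $0\leq\omega_0^n\in C_c^\infty$ that converge to $\omega_0$ in $L^1((1+|x|^2)\dd x)$. Their centers and moments of inertia converge to $c$ and $J$. The velocities are uniformly bounded and uniformly log-Lipschitz. By compactness and Yudovich uniqueness \cite[Chapter~8]{MB}, the flows converge locally uniformly to $X$. Thus \eqref{eq:particles} passes to the limit.
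\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sixth}]
Let $c=0$ and $r=\max_{s\leq t}|X(s,a)|$. If $r>2|a|$, there is a subinterval of $[0,t]$ on which $|X|$ passes from $r/2$ to $r$ without dropping below $r/2$. By \eqref{eq:particles}, its length is at least $r^4/(CJ)$. Consequently
\[
 \max_{s\leq t}|X(s,a)|^6\leq64|a|^6+CJ\int_0^t|X(s,a)|^2\dd s .
\]
Since $\int|X(s,a)|^2\dd\omega_0(a)=J$, integration in $a$ gives \eqref{eq:maximal}. The same identity and Tonelli's theorem show that, for $\omega_0$-almost every $a$ and all rational $\gamma>1/6$,
\[
 \int_2^\infty\frac{|X(s,a)|^2}{s(\log s)^{6\gamma}}\dd s<\infty .
\]
For such $a$, the ratio of $\int_0^t|X(s,a)|^2\dd s$ to $t(\log t)^{6\gamma}$ is bounded as $t\to\infty$. This proves \eqref{eq:sixth}.
\end{proof}

\section{Confinement of vorticity tails}\label{sec:tails}

We reduce Theorem~\ref{thm:tails} to a statement on the line. The difference quotient below is extended continuously to the diagonal.

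\begin{lemma}\label{lem:line}
Let $(\nu_t)_{0\leq t\leq T}$ be a narrowly continuous curve of nonnegative measures on $\R$ with constant mass $m$, and let $b\geq0$. Suppose that, for every smooth $f$ with $f,f',f''$ bounded, $t\mapsto\int f\dd\nu_t$ is Lipschitz and
\begin{equation}\label{eq:line}
 \Bigl|\frac{\mathrm d}{\mathrm dt}\int f\dd\nu_t\Bigr|
 \leq\iint\Bigl|\frac{f'(p)-f'(p')}{p-p'}\Bigr|\dd\nu_t(p)\dd\nu_t(p')+b\int|f'|\dd\nu_t
\end{equation}
almost everywhere. Then, for every $\xi_0\in\R$,
\[
 \nu_T\bigl((\xi_0+6\sqrt{mT}+bT,\infty)\bigr)\leq\nu_0\bigl((\xi_0,\infty)\bigr).
\]
\end{lemma}

\begin{proof}
Adding a small fixed multiple of the Cauchy distribution preserves \eqref{eq:line}, and the multiple can be sent to zero at the end. We may thus assume that $\nu_t$ dominates a positive continuous density. For $\ell=\operatorname{Im}\zeta>0$, let $G(t,\zeta)=\int(\zeta-p)^{-1}\dd\nu_t(p)$. Given $\tau>0$ and $\xi\in\R$, consider the equation
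\begin{equation}\label{eq:subordination}
 \zeta+\tau G(t,\zeta)=\xi .
\end{equation}
Its imaginary part is the first relation below, and the second follows by the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:biane}
 \int\frac{\mathrm d\nu_t(p)}{|\zeta-p|^2}=\frac1\tau,\qquad
 \int\frac{\mathrm d\nu_t(p)}{|\zeta-p|}\leq\sqrt{\frac m\tau}.
\end{equation}
The first relation determines $\ell>0$ as a continuous function of $\operatorname{Re}\zeta$. Along this curve, $\zeta+\tau G$ is real and lies within $\sqrt{m\tau}$ of $\zeta$. Hence \eqref{eq:subordination} has a solution, and $|\zeta-\xi|\leq\sqrt{m\tau}$. Any two points $\zeta,\zeta'$ of the curve satisfy
\[
 \tau\Bigl|\int\frac{\mathrm d\nu_t(p)}{(\zeta-p)(\zeta'-p)}\Bigr|<1,
\]
by Cauchy--Schwarz and because the argument of the integrand is not constant. It follows that the solution is unique and that $1+\tau\partial_\zeta G\neq0$. Since $G$ is locally Lipschitz in $t$ and holomorphic in $\zeta$, the solution is locally Lipschitz in $(t,\tau,\xi)$.

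At this solution, define
\[
 \mathcal M(t,\tau,\xi)=\operatorname{Im}\Bigl(\int\log(\zeta-p)\dd\nu_t(p)+\frac{(\zeta-\xi)^2}{2\tau}\Bigr),
\]
where the first term means $\int\arg(\zeta-p)\dd\nu_t(p)$, with arguments in $(0,\pi)$. By \eqref{eq:subordination}, this expression is stationary in $\zeta$. We may therefore differentiate it with $\zeta$ held fixed, which gives
\[
 \partial_\xi\mathcal M=-\frac\ell\tau,\qquad
 |\partial_\tau\mathcal M|=\frac{\ell\,|\operatorname{Re}\zeta-\xi|}{\tau^2}
 \leq\frac\ell\tau\sqrt{\frac m\tau}.
\]
For $f(p)=\arg(\zeta-p)$ we have $f'(p)=\ell|\zeta-p|^{-2}$ and
\[
 \Bigl|\frac{f'(p)-f'(p')}{p-p'}\Bigr|
 \leq\frac\ell{|\zeta-p||\zeta-p'|^2}+\frac\ell{|\zeta-p|^2|\zeta-p'|}.
\]
The right-hand side of \eqref{eq:line} is continuous in $t$. Thus \eqref{eq:biane} gives, in the sense of Dini derivatives at every point,
\[
 |\partial_t\mathcal M|\leq\frac\ell\tau\Bigl(2\sqrt{\frac m\tau}+b\Bigr).
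\]
Consequently $\mathcal M$ is nonincreasing along any piecewise smooth path with
\[
 \mathrm d\xi=\sqrt{m/\tau}\,|\mathrm d\tau|+\bigl(2\sqrt{m/\tau}+b\bigr)|\mathrm dt| .
\]
Let $(t,\tau)$ run along the segments joining $(0,0)$, $(0,T)$, $(T,T)$, and $(T,0)$, with $\xi$ starting at $\xi_0$. The total increase of $\xi$ is $6\sqrt{mT}+bT$.

It remains to identify the limits at the two ends. By \eqref{eq:subordination},
\[
 \mathcal M=\int\Bigl(\arg(\zeta-p)-\frac{\ell\,(\operatorname{Re}\zeta-p)}{|\zeta-p|^2}\Bigr)\dd\nu_t(p).
\]
If $\tau\to0$ and $\xi\to\xi_*$, then $\zeta\to\xi_*$. When $\xi_*$ is not an atom of $\nu_t$, dominated convergence gives $\mathcal M\to\pi\nu_t((\xi_*,\infty))$. This proves the lemma for all but countably many $\xi_0$. Right continuity gives the remaining values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
We may assume that $c=0$ and $J>0$. By the symmetries used above, it suffices to treat $s=0$ and $t=T>0$.

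Fix a smooth, radially nondecreasing, $1$-Lipschitz radial function $g$ that is constant on $B_{1/2}$ and equals $|x|$ for $|x|\geq1$. Set
\[
 \nu_t=g_\#\omega_t+(16J-\Gamma)\delta_{g(0)} .
\]
Since $\omega_t\{|x|\geq1/4\}\leq16J$, this is a nonnegative measure of mass $16J$. It dominates the image under $g$ of the restriction of $\omega_t$ to $\{|x|\geq1/4\}$.

Apply \eqref{eq:weak} to $\varphi=f\circ g$, as permitted by Lemma~\ref{lem:conservation}. For pairs outside $B_{1/4}$, we use
\[
 \frac{|\nabla\varphi(x)-\nabla\varphi(y)|}{|x-y|}
 \leq\Bigl|\frac{f'(g(x))-f'(g(y))}{g(x)-g(y)}\Bigr|+C|f'(g(x))| .
\]
The field $\nabla\varphi$ is radial and vanishes on $B_{1/2}$. By \eqref{eq:core}, the remaining pairs contribute
\[
 \int\nabla\varphi(x)\cdot\int_{B_{1/4}}K(x-y)\dd\omega_t(y)\dd\omega_t(x)
 =O\Bigl(J\int|f'|\dd\nu_t\Bigr).
\]
Hence \eqref{eq:line} holds with $m=16J$ and $b=CJ$. If $JT\leq1$, Lemma~\ref{lem:line} with $\xi_0=1$ gives
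\[
 \omega_T\{|x|>1+C\sqrt{JT}\}\leq\omega_0\{|x|>1\}.
\]
After rescaling, this becomes
\[
 \omega_T\{|x|>r_1+C\sqrt{JT}/r_1\}\leq\omega_0\{|x|>r_1\},\qquad r_1^4\geq JT .
\]
Choose $r_1=\max\{r,(JT)^{1/4}\}$. Then $(r_1+C\sqrt{JT}/r_1)^2\leq r^2+(1+C)^2\sqrt{JT}$, and \eqref{eq:tails} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biane}
P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem{BBC}
A. Bohun, F. Bouchut, and G. Crippa, \emph{Lagrangian solutions to the 2D Euler system with $L^1$ vorticity and infinite energy}, Nonlinear Anal. \textbf{132} (2016), 160--172.

\bibitem{CFW}
D. Cao, J. Fan, and G. Wang, \emph{An improved bound on the support diameter of nonnegative planar Euler vorticity}, arXiv:2609.16869.

\bibitem{Delort}
J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991), 553--586.

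\bibitem{DGC}
M. Donati and L. Godard-Cadillac, \emph{H\"older regularity for collapses of point-vortices}, arXiv:2111.14230.

\bibitem{FGL}
J. Fan, D. Guo, and X. Luo, \emph{Large diameter growth for vortex patches}, arXiv:2611.23059.

\bibitem{GG}
J.-M. Gambaudo and \'E. Ghys, \emph{Enlacements asymptotiques}, Topology \textbf{36} (1997), 1355--1379.

\bibitem{HLL}
J. Hounie, M. C. Lopes Filho, and H. J. Nussenzveig Lopes, \emph{Bounds on the dispersion of vorticity in 2D incompressible, inviscid flows with a priori unbounded velocity}, SIAM J. Math. Anal. \textbf{31} (1999), 134--153.

\bibitem{Iftimie}
D. Iftimie, \emph{\'Evolution de tourbillon \`a support compact}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1999), 1--8.

\bibitem{ISG}
D. Iftimie, T. C. Sideris, and P. Gamblin, \emph{On the evolution of compactly supported planar vorticity}, Comm. Partial Differential Equations \textbf{24} (1999), 1709--1730.

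\bibitem{LL}
M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{An extension of Marchioro's bound on the growth of a vortex patch to flows with $L^p$ vorticity}, SIAM J. Math. Anal. \textbf{29} (1998), 596--599.

\bibitem{MB}
A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Marchioro}
C. Marchioro, \emph{Bounds on the growth of the support of a vortex patch}, Comm. Math. Phys. \textbf{164} (1994), 507--524.

\bibitem{Melnikov}
M. S. Melnikov, \emph{Analytic capacity: discrete approach and curvature of measure}, Sb. Math. \textbf{186} (1995), 827--846.

\bibitem{Schochet}
S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations \textbf{20} (1995), 1077--1104.

\bibitem{Yudovich}
V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

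\end{thebibliography}

\end{document}
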